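# Asynchronous rendezvous among obstacles: A tight superpolynomial bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents with distinct labels start at an unknown distance $D$ in an anonymous graph and have to meet, while an adversary controls their speeds. Bouchard, Bournat, Dieudonné, Dubois and Petit showed that in the infinite oriented grid this can be done deterministically at a cost polynomial in $D$ and in the length $l$ of the shorter label. A necessary condition for such a result is that a motionless agent can be found at polynomial cost. *Is this condition sufficient?*

We show that it is not, and we determine how much can be lost. In every class of graphs satisfying the condition, rendezvous is possible at cost $2^{2^{O(\sqrt{\log (D+l)})}}$. Conversely, for agents without a compass in subgraphs of the square grid of almost linear growth, the condition holds, but every deterministic algorithm has cost $2^{2^{\Omega(\sqrt{\log D})}}$, even with labels in $\{0,1,2\}$.

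We also obtain polynomial cost in two settings where agents can track their own displacement: the oriented grid with arbitrary unknown obstacles, and the plane when the two compasses disagree arbitrarily.

## 1 Introduction

### 1.1 Model and Problem

Two agents start at distinct nodes, their *homes*, of a connected simple graph. The graph is finite or infinite and has finite degrees. Nodes have no names and cannot be marked. The edges at each node carry local port numbers, and an agent entering a node learns its degree and the port of entry.

The agents have unbounded memory and run the same deterministic algorithm. Its only input is the agent's *label*, a non-negative integer. The two labels differ. We write $D$ for the distance between the homes and $l$ for the binary length of the shorter label. Neither is known to the agents.

The algorithm determines the *route* of an agent, a sequence of edges. An adversary determines its *walk*. It may vary the speed, stop the agent, or move it back and forth in the current edge, provided that the motion is continuous and every traversal is eventually completed. *Rendezvous* occurs when the agents are at the same point of a node or an edge. The *cost* is the total number of edge traversals until then. This is the model of [5, 8, 9, 12].

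Since the adversary can hold one agent at its home, the other must be able to search for it. A *pattern* is a deterministic procedure that produces a finite route depending only on the graph and the starting node. A class of graphs is **searchable** if there are a constant $c$ and a computable sequence of patterns $S_r$, $r\ge2$, with the following property. From any node of any graph of the class, $S_r$ makes at most $r^c$ moves and visits all nodes within distance $r$.

A **maze** is a connected subgraph of the square grid. The missing edges are the obstacles, and distances are measured inside the maze. A maze is *oriented* if its ports are the cardinal directions. Otherwise its ports are arbitrary. For $0<\varepsilon<1$, a maze is **$\varepsilon$-thin** if every ball of radius $r\ge1$ has at most $110\,r^{1+\varepsilon}$ nodes. Any larger constant would do as well.

### 1.2 Our Results

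Our main result determines the worst-case cost of asynchronous rendezvous over searchable classes, up to the constant in the top exponent.

**Theorem 1.**

(a) *In every searchable class, rendezvous can be achieved at cost $2^{2^{O(\sqrt{\log(D+l)})}}$.*

(b) *Let $0<\varepsilon<1$. The class of $\varepsilon$-thin mazes is searchable. For every rendezvous algorithm for this class, two of the labels $0,1,2$ have the following property. For every large $D$, there are a finite $\varepsilon$-thin maze and homes at distance at most $D$ for which the adversary can force cost $2^{2^{\Omega(\sqrt{\log D})}}$.*

This cost exceeds every quasi-polynomial $2^{(\log D)^k}$, yet it is $2^{D^{o(1)}}$. Synchronous agents that start together meet at polynomial cost in every searchable class (Remark 6). So the loss is due to asynchrony.

The algorithm behind (a) also extends the polynomial bound of [5] in two directions. In the task of *approach*, the agents move in the plane and must come within distance 1 of each other.

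**Theorem 2.**

(a) *Rendezvous in unknown oriented mazes can be achieved at cost polynomial in $D$ and $l$.*

(b) *Agents with a common unit of length can achieve approach at cost polynomial in their initial distance and in $l$, even if their compasses differ by an unknown rotation or reflection.*

### 1.3 Related Work

The asynchronous model is due to De Marco et al. [9]. Czyzowicz, Labourel and Pelc [8] proved that rendezvous is feasible in every connected countable graph. They asked whether its cost can be polynomial in the labels and the initial distance. Search alone rules this out in regular trees, so the question has content only for searchable classes. Theorem 1 answers it there.

Several positive answers were known. Dieudonné, Pelc and Villain [12] obtained cost polynomial in $l$ and in the size of a finite graph. Collins et al. [6] and Bampas et al. [2] obtained almost optimal cost in grids when agents know their global coordinates. Czyzowicz et al. [7] treated bounded polygonal terrains.

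The closest work is that of Bouchard et al. [5], who achieved cost $O((D+l)^{33})$ in the oriented grid without obstacles or coordinates. They deduced polynomial approach for agents with a common compass.

The earlier lower bounds that we know of show only a polynomial effect of asynchrony. Dieudonné and Pelc [11] proved that, in the oriented grid with known $D$, asynchronous cost is $\Omega(D^2+Dl)$ while synchronous cost is $O(Dl)$. Barba et al. [3] gave a lower bound on the line, where polynomial algorithms exist [9]. For synchronous rendezvous in infinite graphs see [4, 14], and for a survey see [15].

Our algorithm borrows several tools:

- pushing an agent by repeatedly covering its route, from [12];
- pushing it by copying a route that is followed by its backtrack, from [5];
- guessing its home once per stage, also from [5];
- the label transformation of [10].

The new ingredients are the nested patterns of Section 4 and the lower bound construction of Section 7.

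### 1.4 Roadmap

Section 2 collects basic facts and Section 3 explains the ideas. Sections 4 and 5 describe the algorithm, and Section 6 proves the upper bounds. Section 7 proves the lower bound and does not depend on Sections 4–6. Section 8 concludes.

## 2 Preliminaries

Logarithms are binary, and $B(z,r)$ is the set of nodes within distance $r$ of $z$. For a route $X$, we write $\overline X$ for its reverse. If $X$ is closed, $X^n$ denotes $n$ repetitions of it. An agent has *begun* a part of its route once it has completed everything before that part.

The *transformed label* is obtained by doubling every bit of the label and appending $01$ [10]. We pad it with infinitely many zeros. Before padding, no transformed label is a prefix of another. Hence those of the two agents differ within the first $2l+2$ positions.

**Lemma 3 (covering).** *Let $Q$ be a route of at most $n$ moves, and let $P$ be a closed route traversing every edge of $Q$. Suppose that one agent has begun $Q$ when the other begins $P^n$. Unless they meet, $Q$ is completed by the time $P^n$ is.*

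*Proof.* Suppose the first agent completes no traversal of $Q$ during one copy of $P$, and has not finished $Q$. Then it stays on one edge, which the other agent traverses entirely, so they meet. ∎

**Lemma 4 (copying).** *Suppose that one agent is following $(X\overline X)^n$ during the whole time in which the other follows the same route $X\overline X$. Then they meet.*

*Proof.* Describe each position by a continuous parameter along $X$. The parameter of the second agent takes both extreme values, so the two parameters coincide at some time. ∎

**Lemma 5.** *For $0<\varepsilon<1$, the class of $\varepsilon$-thin mazes is searchable.*

*Proof.* We use three standard facts about simple random walk and effective resistance $\mathcal R$ in a finite graph with $E$ edges [13, Chapter 2].

1. An excursion from $z$ hits a set $Z\not\ni z$ with probability $1/(\deg(z)\mathcal R(z,Z))$. Hence the walk from $z$ hits $Z$ before a node $v$ with probability at most $\mathcal R(z,v)/\mathcal R(z,Z)$.
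2. If $\Pi_1,\Pi_2,\dots$ are disjoint edge cuts separating $z$ from $Z$, then $\mathcal R(z,Z)\ge\sum_i1/|\Pi_i|$.
3. The expected time to reach $v$ from $z$ is at most $2E\,\mathcal R(z,v)$.

Let $v\in B(z,r)$ and $R=\lceil(880r)^{1/(1-\varepsilon)}\rceil$. The graph induced on $B(z,R)$ has $E\le220R^{1+\varepsilon}$ edges, and $\mathcal R(z,v)\le r$. Let $Z$ be the set of nodes at distance exactly $R$ from $z$. If $Z$ is not empty, the cuts between consecutive distance layers give $\mathcal R(z,Z)\ge R^2/E\ge4r$.

So the walk hits $Z$ before $v$ with probability at most $1/4$. By Markov's inequality, it fails to hit $v$ within $n=\lceil1760\,rR^{1+\varepsilon}\rceil$ steps with probability at most $1/4$. Until it hits $Z$, it is the random walk of the whole maze. That walk therefore visits $v$ within $n=r^{O(1)}$ steps with probability at least $1/2$.

We derandomize as in [1]. A uniform sequence in $\{0,\dots,11\}^n$, read modulo the degrees, generates the walk. Its success depends only on $v$ and on the port-labeled maze within distance $n+1$ of $z$. There are $2^{O(n^2)}$ such instances. By a union bound, some list of $O(n^2)$ sequences succeeds on every instance on which at least half of all sequences succeed. Such a list can be found by exhaustive search. Pattern $S_r$ follows and backtracks each sequence of the list. ∎

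**Remark 6.** In a searchable class, synchronous agents that start together can proceed as follows. For $r=2,4,8,\dots$, each spends $2r^c$ rounds on each of the first $r$ bits of its transformed label. It follows $S_r\overline{S_r}$ on a 1 and waits on a 0. They meet once $r\ge\max(D,2l+2)$, hence at polynomial cost.

## 3 Idea of the algorithm and of the lower bound

### 3.1 Informal Description in a Nutshell

The algorithm has $K=(D+l)^{O(1)}$ stages, one for each bit position and each guess of the other home. To stay synchronized, an agent must cover in each stage everything that the other may have visited in the previous one. With a compass, it can explore a ball exactly, so the radius grows only additively from stage to stage.

Without a compass, a search of radius $r$ may lead the agent to distance $r^c$. Covering the previous stage by a fresh search then raises the radius to the power $c$. Covering it by copying it from all nearby nodes multiplies the cost instead. We combine the two operations like the digits of a counter. A counter with $t$ digits in base $q$ provides $q^t$ stages, and the logarithm of its cost is roughly $qc^t$. The best choice is $t\approx\log q\approx\sqrt{\log K}$.

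### 3.2 Under the hood

For the lower bound we use mazes that all look the same from inside. The routes are then fixed in advance, and the adversary builds the maze around them. It parks one agent at the end of a corridor shaped after that agent's moves, and lets the other run. When the other agent threatens to reach the end of the corridor, it is parked in a new corridor of its own, and the roles are exchanged. Every corridor adds to the distance between the homes, so the adversary must use few of them.

The new corridor contains a copy of the old one, extended by a tree with many long arms of which only one leads out. A route of moderate length can try few arms. So, for some arm, the number of threatening routes of moderate length is halved. After $O(\log T)$ halvings, where $T$ is the cost to be forced, only longer routes remain a threat.

There are $O(\log\log T)$ length scales, and each multiplies the number of corridors by $(\log T)^{O(1)}$. This gives $\log D=O((\log\log T)^2)$, which matches the counter.

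## 4 Basic patterns

Fix a searchable class, with an integer exponent $c\ge3$. Its degrees are at most $2^c$. For a pattern $X$, let $N(X,z)$ be the set of nodes it visits from $z$, and let $|X|$ be a known bound on its length over the class.

The pattern $X\otimes X'$ follows $X$ and, at each node of $X$ including the first, follows and backtracks $X'$. Thus
$$N(X\otimes X',z)=\bigcup_{z'\in N(X,z)}N(X',z'),\qquad |X\otimes X'|+1\le2(|X|+1)(|X'|+1).$$
Longer products are bracketed from the right.

**Definition 7.** Let $R,\rho,K\ge2$ be integers. An *$(R,\rho,K)$-nest* is a sequence of patterns $Z_0,\dots,Z_{K-1}$ such that, in every graph of the class,

1. $B(z,R)\subseteq N(Z_0,z)$ for every node $z$;
2. $N(Z_k,z')\subseteq N(Z_{k+1},z)$ whenever $z'\in B(z,\rho)$.

**Lemma 8.** *Oriented mazes are searchable and have $(R,\rho,K)$-nests with lengths $O((R+K\rho)^3)$.*

*Proof.* An agent knows its coordinates relative to its starting node $z$. It can thus visit exactly $B(z,r)$ by breadth-first search, returning to $z$ after probing each edge. This takes $O(r^3)$ moves. For $Z_k$ take $r=R+k\rho$. ∎

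**Lemma 9.** *Every searchable class has $(R,\rho,K)$-nests with lengths at most $R^c\rho^{2^{O(\sqrt{\log K})}}$.*

*Proof.* Let $t=\lceil\sqrt{\log K}\rceil$ and $q=2^t$, so that $q^t\ge K$. Put $r_1=\rho$ and $r_{i+1}=qr_i^c$. By induction,
$$\rho+(q-1)\sum_{j<i}r_j^c\le r_i.\tag{1}$$
Write $k=\sum_{i=1}^t a_iq^{i-1}$ in base $q$, and define
$$Z_k=S_{r_1}^{\otimes a_1}\otimes S_{r_2}^{\otimes a_2}\otimes\cdots\otimes S_{r_t}^{\otimes a_t}\otimes S_R .$$
Property 1 holds because $Z_0=S_R$.

Let $i$ be the first index with $a_i<q-1$. Then $Z_k$ begins with $q-1$ factors $S_{r_j}$ for each $j<i$, and $Z_{k+1}$ is obtained by replacing all these factors by one factor $S_{r_i}$. By (1), every node reached from $z'\in B(z,\rho)$ through the removed factors lies in $B(z,r_i)\subseteq N(S_{r_i},z)$. This gives property 2.

Finally, $r_i\le(q\rho)^{(c+1)^{i-1}}$. There are at most $qt$ factors before $S_R$, and each contributes a factor at most $2(r_t^c+1)$ to the length bound. Their total contribution is $\rho^{2^{O(t)}}$. ∎

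Given a nest, we define two more patterns. Let $\mathit{Star}$ traverse and backtrack each edge at the current node, and let $W_k=Z_k\otimes \mathit{Star}$. For a parameter $d\ge 2$, put
$$P_k=W_k\overline{W_k},\qquad Y_k=(S_d\otimes W_k)\,\overline{(S_d\otimes W_k)} .$$
Both have the form required in Lemma 4. From $z$, pattern $P_k$ traverses exactly the edges incident to $N(Z_k,z)$. Pattern $Y_k$ contains an execution of $P_k$ from every node of $B(z,d)$.

## 5 Main Algorithm

Let $a=2c+1$. The agents execute phases with parameters $d_0=2$ and $d_{i+1}=d_i^{2a}$. In each phase, $C\ge1$ is a bound on the total length of all earlier phases. All length bounds are chosen independently of the label.

**Phase with parameter $d$.** Put $L=d^c$ and $K=d(L+1)$, and take a $(C+L,3L,K)$-nest. Enumerate the pairs $(i,j)$ with $1\le i\le d$ and $0\le j\le L$ by $k=0,\dots,K-1$. For each $k$ in turn, execute the following two *blocks*, both of which start and end at home.

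- **$\mathit{Cover}_k$.** Follow $P_k^{\,n_k}$, where $n_0=C$ and $n_k=|\mathit{Try}_{k-1}|$ for $k\ge1$.
- **$\mathit{Try}_k$.** If bit $i$ of the transformed label is 0, let $\pi$ be empty. Otherwise let $\pi$ consist of the first $j$ moves of $S_d$, or all of them if there are fewer. Follow $\pi\;Y_k^{L+2}\;\overline\pi\;Y_k$.

## 6 Proof of correctness and cost analysis

In Sections 6.1 and 6.2 we fix a phase with $d\ge\max(D,2l+2)$ and consider the execution before any meeting. We regard all earlier phases together as one initial block.

### 6.1 Agents synchronization

**Lemma 10.** *When an agent completes a block of the phase, the other agent has begun the same block.*

*Proof.* Say that a block *pushes* the preceding one if the following holds: if the other agent has begun the preceding block when this block begins, it has completed it when this block ends. The initial block is begun from the start. So the lemma follows by induction once we show that every block pushes the preceding one. Let $u$ be the home of the pushing agent and $v$ the other home.

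The initial block from $v$ stays in $B(u,C+L)\subseteq N(Z_0,u)$. So $\mathit{Cover}_0$ pushes it, by Lemma 3.

Block $\mathit{Try}_k$ ends with $Y_k$ from $u$, which contains $P_k$ from $v$. So it pushes $\mathit{Cover}_k$, by Lemma 4.

Every edge of $\mathit{Try}_k$ from $v$ is incident to $N(Z_k,z')$ for some $z'\in B(v,2L)\subseteq B(u,3L)$. By Definition 7, $P_{k+1}$ from $u$ traverses all these edges. So $\mathit{Cover}_{k+1}$ pushes $\mathit{Try}_k$, by Lemma 3. ∎

### 6.2 Correctness

**Lemma 11.** *The agents meet before either completes the phase.*

*Proof.* For some $i\le d$, one agent $A$, with home $u$, has bit 1, and the other agent $B$, with home $v$, has bit 0. For some $j\le L$, the first $j$ moves of $S_d$ lead from $u$ to $v$. Let $k$ correspond to $(i,j)$. In $\mathit{Try}_k$, both agents follow $Y_k^{L+2}$ from $v$.

Consider the agent that first completes this repetition. By Lemma 10, when it began $\mathit{Try}_k$, the other had begun $\mathit{Cover}_k$. We claim that when it begins the last copy of the repetition, the other has begun its own repetition.

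If the first agent is $A$, its first copy of $Y_k$ contains $P_k$ from $v$. By Lemma 4, this forces $B$ to complete $\mathit{Cover}_k$. Since the path $\pi$ of $B$ is empty, the claim holds.

If the first agent is $B$, its first copy contains $P_k$ from $u$, which forces $A$ to complete $\mathit{Cover}_k$. The path $\pi$ of $A$ lies in $B(u,L)\subseteq N(Z_k,u)$, so each copy of $Y_k$ from $v$ traverses all its edges. By Lemma 3, the next $L$ copies force $A$ to complete $\pi$. The claim holds again.

The last copy is therefore executed entirely while the other agent repeats $Y_k$ from the same node. Lemma 4 gives a meeting. ∎

### 6.3 Cost analysis

*Proof of Theorems 1(a) and 2(a).* Let $\Lambda$ bound the lengths in the nest. Then $|P_k|=O(\Lambda)$ and $|\mathit{Try}_k|=O(L^2\Lambda)$. So the next phase can use $C'=O(CKL^2\Lambda^2)$. This gives
$$\log C'\le a\log C+f(d)$$
for an increasing function $f$. We have $f(d)=O(\log d)$ with Lemma 8, and $f(d)=2^{O(\sqrt{\log d})}$ with Lemma 9.

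The logarithm of the total length of phases $0,\dots,i$ is thus at most $\sum_{j\le i}a^{i-j}f(d_j)$. Recall that $\log d_j=(2a)^j$. In the first case the sum is $O(\log d_i)$. In the second it is at most $2a^if(d_i)=2^{O(\sqrt{\log d_i})}$.

The first $d_i\ge\max(D,2l+2)$ is polynomial in $D+l$, and Lemma 11 applies to that phase. ∎

### 6.4 The plane without a common compass

*Proof of Theorem 2(b).* Routes are now polygonal, and we cut them into moves of length at most $1/4$. A meeting now means approach. The proofs of Lemmas 3 and 4 give the following variants.

- Lemma 3 holds if $P$ passes within $1/2$ of every point of $Q$.
- Lemma 4 holds if the two routes, identically parametrized, are pointwise within distance 1.

Consider a phase with parameter $d$, where $C$ bounds the number of earlier moves. Choose a set $\mathcal Q$ of $O(d^2)$ vectors of norm at most $d$, including $0$, that approximates every vector of norm at most $d$ within $1/4$. Put $K=d|\mathcal Q|$ and $r_k=C+d+3dk$. Choose a set $\Theta$ of $O(r_K)$ orthogonal maps, including the identity, that approximates every orthogonal map within $1/(4r_K)$ in operator norm.

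Let $X_r$ be a route of $O(r^2)$ moves that stays in the disc of radius $r$ around its start and passes within $1/4$ of every point of that disc. Put $P_k=X_{r_k}\overline{X_{r_k}}$. The first half of $Y_k$ does the following for each $q\in\mathcal Q$ and $\theta\in\Theta$: move by $q$, follow $\theta P_k$, and move back. It then follows $X_{r_k+d}$. The second half of $Y_k$ is the backtrack of the first.

Stage $k$ now corresponds to a pair $(i,q)$ with $1\le i\le d$ and $q\in\mathcal Q$. Block $\mathit{Cover}_k$ is as before, and $\mathit{Try}_k$ depends on bit $i$.

- On a 1: move by $q$, follow $(\theta Y_k)^2$ for each $\theta\in\Theta$, move back, and follow $Y_k$. Let $n$ be the number of moves of this route.
- On a 0: follow $Y_k^{n+1}$.

Suppose that $d$ is at least the initial distance and at least $2l+2$. The earlier phases stay within $r_0$ of the other home, and $\mathit{Try}_k$ stays within $r_{k+1}$ of it. Also, $Y_k$ from home contains a route pointwise within $1/2$ of the other agent's $P_k$. So the proof of Lemma 10 applies.

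Take a stage in which $A$ has bit 1, $B$ has bit 0, and $q$ brings $A$ within $1/4$ of the home of $B$. Take $\theta\in\Theta$ approximating the frame of $B$ as seen by $A$. The first copy of $\theta Y_k$ contains $\theta P_k$ from its starting point, and so forces $B$ to begin $\mathit{Try}_k$.

In the other direction, the first $Y_k$ of $B$ forces $A$ to begin $\mathit{Try}_k$. Up to the end of $(\theta Y_k)^2$, this block of $A$ stays within $r_k+d+1/4$ of the home of $B$. So the remaining $n$ copies force $A$ to complete $(\theta Y_k)^2$.

Hence $A$ follows its second copy of $\theta Y_k$ entirely while $B$ repeats $Y_k$. These routes are pointwise within $1/2$, so approach occurs.

A phase has length polynomial in $C$ and $d$. The calculation of Section 6.3, with a suitable constant $a$, gives polynomial cost. ∎

## 7 The lower bound

We prove Theorem 1(b), whose first assertion is Lemma 5. The classes increase with $\varepsilon$, so we may assume $\varepsilon\le1/2$.

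### 7.1 From trees to mazes

A *colored tree* is a finite tree whose edges have colors in $\{1,2,3\}$, with adjacent edges colored differently. A *branch node* is a node of degree 3. A *slot* is a pair $(p,a)$ such that node $p$ has no edge of color $a$.

A word over $\{1,2,3\}$ is *read* from a node as follows. At node $p$, letter $a$ moves along the edge of color $a$ if there is one. Otherwise it stays at $p$ and *uses* the slot $(p,a)$. We write $p\cdot w$ for the endpoint.

Every letter acts as an involution. Hence $p\cdot w=q$ if and only if $q\cdot\overline w=p$, where $\overline w$ is the reversed word. A word is *reduced* if consecutive letters differ. Cancelling two equal consecutive letters does not change endpoints.

Root a tree at a leaf. For a branch node $p$, let $\delta(p)$ be the distance from $p$ to the nearest node that is another branch node or the root. The tree is *sparse* if $\delta(p)\ge9$ for all branch nodes $p$ and, for every $r\ge1$, at most $r^\varepsilon$ of them have $\delta(p)\le r$.

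**Lemma 12.** *A sparse colored tree is isomorphic to a subgraph of the grid. Its balls of radius $r\ge1$ have at most $5r^{1+\varepsilon}$ nodes.*

*Proof.* If a ball of radius $r$ contains two branch nodes, all its branch nodes have $\delta\le2r$. So it contains at most $2r^\varepsilon$ branch nodes. As a tree, it has at most $2r^\varepsilon+2$ leaves, and hence at most $1+r(2r^\varepsilon+2)\le5r^{1+\varepsilon}$ nodes.

List the branch nodes $p_1,p_2,\dots$ by increasing $\delta$. Then $\delta(p_i)\ge\max(9,i^2)\ge2i+1$, so the $2i$ nearest proper ancestors of $p_i$ each have one child. Greedily choose two of them, $p_i^-$ and $p_i^+$, so that all chosen nodes have different depths.

We place the nodes of depth $n$ on the line $x+y=n$. Define a threshold $\theta_n$ to be $x(p_i^-)$ if some $p_i^-$ has depth $n$, to be $x(p_i^+)+1$ if some $p_i^+$ has depth $n$, and to be $\infty$ otherwise. An only child goes East of its parent $p$ of depth $n$ if $x(p)\ge\theta_n$, and North otherwise. Call this the threshold rule. A branch node puts one child North and the other East.

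It remains to show that two nodes of equal depth get different abscissas. Follow their two lines of ancestors downwards from the children of their lowest common ancestor. There the right line is ahead by a gap of 1.

While the gap is positive, the threshold rule applied to both lines does not decrease it. The rule increases it by 1 when the left line is at some $p_i^+$ or the right line is at some $p_i^-$. Each branch node on either line loses at most 1 relative to the rule. But each such node is preceded on its line by its own gain, at a depth reserved for it. So the gap is always at least 1. ∎

For a colored tree $\mathcal T$, we build a graph $M(\mathcal T)$. Every node $p$ of $\mathcal T$ becomes a *center*. For each color $a$, the center is joined by a path of length 2 to a *socket* $s(p,a)$. An *arc*, which is a path of length 6, leads from $s(p,a)$ to $s(p\cdot a,a)$.

Ports are numbered by role. At a center they indicate the color. At a socket they distinguish the path to the center, the outgoing arc and the incoming arc. Elsewhere they distinguish forward from backward.

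**Lemma 13.** *If $\mathcal T$ is sparse, then $M(\mathcal T)$ is an $\varepsilon$-thin maze.*

*Proof.* Scale the drawing of Lemma 12 by 8. At each center, assign different cardinal directions to the three colors, in agreement with the existing edges.

Consider a center at $(0,0)$ and a color directed East. Put the socket at $(2,0)$. If the edge of this color exists, draw its two arcs as the boundary of $[2,6]\times[-1,1]$. Otherwise draw the single closed arc as the boundary of $[2,3]\times[-1,1]$. The other directions are symmetric, and different pieces meet only at centers.

Each node of $\mathcal T$ accounts for 22 nodes of $M(\mathcal T)$. Adjacent nodes of $M(\mathcal T)$ belong to equal or adjacent nodes of $\mathcal T$. So a ball of radius $r$ has at most $110r^{1+\varepsilon}$ nodes. ∎

Fix a rendezvous algorithm for $\varepsilon$-thin mazes, and start the agents at centers. Let $M_0$ be the graph obtained from the one-node tree. Every $M(\mathcal T)$ projects onto $M_0$, preserving degrees and ports. So the projected route of an agent depends only on its label.

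Between two consecutive visits to centers, the projection stays in the part of $M_0$ of one color $a$, and winds some net number $n$ of times around its cycle. The agent then moves from a center $p$ to $p\cdot a^{|n|}$. Consequently, its $s$-th *visit* to a center takes place at $\mathit{home}\cdot w_s$, where $w_s$ is a reduced word of length at most $s$ that **does not depend on $\mathcal T$**. Visit 0 is the start.

An agent that makes only finitely many visits stays within a bounded distance of its home. Two labels with this behavior would fail to meet when $\mathcal T$ is a long path. So two of the labels $0,1,2$ make infinitely many visits. Call their agents $A$ and $B$, and their words $\alpha_s$ and $\beta_t$. From now on all words are reduced.

### 7.2 Vocabulary and parameters

A *gadget* is a colored tree with a root and a distinguished slot, its *gate*, whose node has degree at most 1. A word $w$ *escapes* a gadget if it uses the gate when read from the root. The part of $w$ after the first such use is its *residue*. A gadget *fits* $w$ if $w$ escapes it with empty residue.

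To *graft* some words at a slot $(p,a)$, none of which begins with $a$, we join a new node to $p$ by an edge of color $a$ and attach to it the prefix tree of these words. To graft a nonempty word *openly*, we omit its last letter $b$. If the shortened word ends at node $q$, we say that it *opens* the slot $(q,b)$.

The *overhang* of a word $\omega$ over a word $\sigma$ is the number of letters of $\omega$ after their longest common prefix. A *frame* $(H,\sigma)$ is a gadget $H$ together with a word $\sigma$ that does not begin with the color of the gate. A word *$h$-violates* the frame if it escapes $H$ and its residue has overhang greater than $h$ over $\sigma$.

Let $T$ be an integer, large in terms of $\varepsilon$. Put
$$\eta=\varepsilon/2,\qquad \lambda=\left\lceil\frac{\log\log T}{\log(1+\eta)}\right\rceil,\qquad J_j=(\log T)^{3j},\qquad J=J_\lambda,$$
$$h_0=\lceil(J\log^2T)^{1/\eta}\rceil,\qquad h_{j+1}=h_j\lceil h_j^\eta\rceil,\qquad m_j=2\lceil h_j^\eta\rceil .$$
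Let $j^*$ be the least index with $h_{j^*}\ge T$. Since $h_j\ge2^{(1+\eta)^j}$, we have $j^*\le\lambda$. For $j<j^*$ we have $\lceil\log m_j\rceil\le\log T$.

A gadget is *$j$-regular* if its branch nodes can be assigned *levels* in $\{j,\dots,j^*-1\}$ so that, for each $i$:

- at most $4m_i\log T$ branch nodes have level $i$;
- each of them is at distance at least $h_i$ from all other branch nodes and from the gate node.

Finally, let $\mathcal W$ be the set of reversals of suffixes of the words $\alpha_s$ and $\beta_t$ with $s,t\le T$. We have $|\mathcal W|\le T^3$.

### 7.3 Parking an agent

The adversary maintains two gadgets $U$ and $V$, whose roots $u$ and $v$ are the homes of $A$ and $B$. A *completion* of $(U,V)$ is a colored tree containing them disjointly, in which exactly one edge leaves each gadget, at its gate, and these two edges are different.

A *configuration* is a tuple $(U,V,s,t)$ with $s,t\le T$ that has the following property. For every completion $\mathcal T$, the adversary can bring $A$ to its visit $s$ and $B$ to its visit $t$ in $M(\mathcal T)$ without a meeting.

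The configuration is *final* if $\max(s,t)=T$. Otherwise we require that one agent is designated as *active*. If it is $A$, this means that $\alpha_{s+1}$ escapes $U$ with a nonempty residue, and that $\beta_t$ does not escape $V$. The reversal of this residue is the *pending word*, and it belongs to $\mathcal W$. The case of $B$ is symmetric.

In the *initial configuration*, $U$ and $V$ are paths of $h_0$ edges, with the root at one end and the gate at the other. We take $s=0$. We take $t\le T$ maximal such that none of $\beta_1,\dots,\beta_t$ escapes $V$ with a nonempty residue. These visits take place in $V$ or at the node just across its gate, and thus avoid $u$. If $t<T$, then $B$ is active.

We now describe a **round**. Its input is a non-final configuration with pending word $x$, and a frame $(H,\sigma)$ such that $H$ is 0-regular and fits $x$. Say that $A$ is active. We enlarge $U$ to a gadget $U'$ in four steps.

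1. Join the gate of $U$ and the gate of a fresh copy of $H$ to a new node $e$. Their colors differ, being consecutive letters of $\alpha_{s+1}$. Let $z$ be the root of this copy.
2. Using the third color at $e$, attach a path of $h_0$ edges. Put a temporary gate at its end.
3. Read $\sigma$ from $e$. If it uses the temporary gate, let $\sigma'$ be what remains after the first use. Otherwise let $\sigma'$ be empty. Graft $\sigma'$ at the temporary gate, and call the first new node $e'$.
4. Attach another path of $h_0$ edges at $e'$, and put the gate of $U'$ at its end.

Let $t'\in[t,T]$ be maximal such that no $\beta_n$ with $t<n\le t'$ escapes $V$ with a residue whose reversal $h_0$-violates $(H,\sigma)$. The output of the round is $(U',V,s+1,t')$.

**Lemma 14.** *The output is a configuration. Either it is final, or $B$ is active and the pending word $h_0$-violates $(H,\sigma)$.*

*Proof.* Fix a completion of $(U',V)$. It is also a completion of $(U,V)$, so the agents can be brought to visits $s$ and $t$.

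Since $H$ fits $x$, we have $z\cdot x=e$. Reversing this trajectory shows that $\alpha_{s+1}$ leads from $u$ through $e$ to $z$, without escaping $U'$. Agent $B$ stands at a center of $V$, so $A$ can move to $z$ without meeting it. The adversary stops $A$ there.

We next show that a word $y$ that does not $h_0$-violate $(H,\sigma)$ stays in $U'$ when read from $z$. This is clear if $y$ does not escape $H$. Otherwise it reaches $e$, reads a prefix of $\sigma$, and then reads at most $h_0$ more letters. By step 3, the trajectory of $\sigma$ from $e$ traverses no edge of the path added in step 4. From any node of this trajectory, leaving $U'$ takes more than $h_0$ letters.

Now let $B$ move to its visit $t'$. It can meet $A$ only if $v\cdot\beta_n=z$ for some $t<n\le t'$. Such a word $\beta_n$ escapes $V$. The reversal $y$ of its residue then leads from $z$ to the node just across the gate of $V$, which is outside $U'$. So $y$ must $h_0$-violate the frame, contrary to the choice of $t'$.

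The last assertion follows from the maximality of $t'$. ∎

### 7.4 Few rounds suffice

The adversary knows all the words in advance. It may therefore try many sequences of rounds from one configuration and keep only one of them. Only the rounds of that sequence contribute to the maze.

**Lemma 15.** *Let $0\le j\le j^*$. Let $\Gamma$ be a non-final configuration, and let $(H,\sigma)$ be a frame such that $H$ is $j$-regular and fits the pending word of $\Gamma$. Then some configuration reachable from $\Gamma$ in at most $J_j$ rounds is final or has a pending word that $h_j$-violates $(H,\sigma)$.*

*Proof.* We use induction on $j$. The case $j=0$ is Lemma 14. Assume the statement for some $j<j^*$, and let $H$ be $(j+1)$-regular. Write $h=h_j$, $h'=h_{j+1}$ and $m=m_j=2h'/h$.

Call a word of $\mathcal W$ *tame* if it does not $h'$-violate $(H,\sigma)$. Suppose for contradiction that every configuration reachable from $\Gamma$ in at most $J_{j+1}$ rounds is non-final and has a tame pending word. We check at the end that all configurations used below are within this range.

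Apply the induction hypothesis to $\Gamma$ and $(H,\sigma)$. We get a configuration $\Gamma_1$ whose pending word has a residue $\omega_1$ in $H$ with overhang greater than $h$ over $\sigma$. At the gate of $H$, graft $\sigma$ together with $\omega_1$, the latter openly. Let $H_1$ be the resulting gadget, with the opened slot as its gate.

Then $H_1$ fits the pending word of $\Gamma_1$. It has at most one new branch node, at distance at least $h$ from the new gate node. We give level $j$ to this node and to all branch nodes created below. Thus $H_1$ is $j$-regular.

In $H_1$, a prefix of $\sigma$ read from the first grafted node uses no slot. Therefore
$$\text{a tame word that escapes }H_1\text{ has a residue of at most }h'\text{ letters in }H_1.\tag{2}$$
For a gadget $G$, let $\nu(G)$ be the number of tame words that escape it.

**Claim.** *Let $1\le k\le3\log T+1$, and suppose that $\Gamma_k$ and a $j$-regular gadget $H_k$ fitting its pending word have been constructed. Then there are a configuration $\Gamma_{k+1}$, reachable from $\Gamma_k$ in at most $J_j\lceil\log m\rceil$ rounds, and a $j$-regular gadget $H_{k+1}$ fitting its pending word, such that:*

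- *$H_{k+1}$ extends $H_k$ through its gate and has $m-1$ more branch nodes;*
- *$\nu(H_{k+1})\le\nu(H_k)/2$.*

*Proof of the Claim.* We grow a tree $F$ from $H_k$, with a set of distinguished slots called *buds*. Say that a word *exits at $\xi$ with remainder $\omega$* if, when it is read from the root of $F$, the first bud it uses is $\xi$, and $\omega$ is what remains after this use. Each bud $\xi$ carries:

- a configuration $\Gamma_\xi$ whose pending word exits at $\xi$ with empty remainder;
- a word $\sigma_\xi$ and, if it is nonempty, a *witness*: a configuration whose pending word exits at $\xi$ with remainder $\sigma_\xi$.

Initially $F=H_k$, and the only bud is its gate, which carries $\Gamma_k$ and the empty word. We maintain that buds lie at distinct leaves, and that $F$ is $j$-regular with any one bud as its gate.

*Probing a bud.* To probe $\xi$, form a gadget $G$ from $F$ by grafting $\sigma_{\xi'}$ at every other bud $\xi'$ and taking $\xi$ as the gate. This creates no branch node. So $G$ is $j$-regular, and it fits the pending word of $\Gamma_\xi$. By the induction hypothesis, within $J_j$ rounds from $\Gamma_\xi$ there is a configuration $\Gamma'$ whose pending word $y$ $h$-violates $(G,\sigma_\xi)$.

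In $F$, the word $y$ exits at some bud $\zeta$ with some remainder $\omega$. We show that $\omega$ has overhang greater than $h$ over $\sigma_\zeta$. If $\zeta=\xi$, this is the definition of a violation. Suppose that $\zeta\ne\xi$ and the overhang is at most $h$. Then in $G$, after crossing $\zeta$, the word $y$ follows the path grafted there until at most $h$ letters remain. Its residue in $G$ is thus shorter than $h$, a contradiction.

We update the data in one of two ways.

- *Lengthening.* Suppose that $\sigma_\zeta$ has overhang at most $h$ over $\omega$. Then $\omega$ is longer than $\sigma_\zeta$. Replace $\sigma_\zeta$ by $\omega$, with witness $\Gamma'$. The tree $F$ and the configuration $\Gamma_\zeta$ do not change.
- *Splitting.* Otherwise, each of the two words has overhang greater than $h$ over the other. Graft both openly at $\zeta$, and replace $\zeta$ by the two opened slots. These buds carry the witness of $\sigma_\zeta$ and $\Gamma'$, respectively, together with empty words.

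A split creates one branch node, which lies beyond the old bud and at distance at least $h$ from both new buds. So the distance conditions of regularity are preserved. The data of the other buds remain valid, because their words do not use $\zeta$ before exiting.

We stop as soon as there are $m$ buds. The number of level-$j$ nodes thus never exceeds $1+k(m-1)\le4m\log T$.

*Order of the probes.* We work in generations. Call a bud *old* if it existed at the start of the current generation. We probe only old buds, and the generation ends when none is left.

Every probe either splits a bud or lengthens a word, and words have length at most $T$. So the process terminates. Each complete generation at least doubles the number of buds, so there are at most $\lceil\log m\rceil$ generations. By induction on $g$, every configuration found in generation $g$ is reachable from $\Gamma_k$ in at most $gJ_j$ rounds.

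*Choice of a bud.* For each of the $m$ final buds $\xi$, let $F_\xi$ be $F$ with gate $\xi$. Read a tame word from the root of $F$, staying in place at every slot, including the buds. If the word escapes $F_\xi$, then it escapes $H_k$, and this trajectory visits the node of $\xi$.

All bud nodes lie outside $H_1$. By (2), the trajectory can visit them only during its last $h'$ steps. Any two bud nodes are at distance at least $2h$, because the path between them contains a branch node. So the trajectory visits at most $1+h'/(2h)\le m/2$ of them. Hence
$$\sum_\xi\nu(F_\xi)\le\frac m2\,\nu(H_k).$$
Choose $\xi$ with $\nu(F_\xi)\le\nu(H_k)/2$. Put $H_{k+1}=F_\xi$ and $\Gamma_{k+1}=\Gamma_\xi$. This proves the Claim.

Apply the Claim $k_0=\lfloor3\log T\rfloor+1$ times. Every configuration used is reachable from $\Gamma$ in at most
$$J_j\,(1+k_0\lceil\log m\rceil)\le J_j\log^3T=J_{j+1}$$
rounds, as required. We obtain $\nu(H_{k_0+1})\le T^3/2^{k_0}<1$. But the pending word of $\Gamma_{k_0+1}$ is tame and escapes $H_{k_0+1}$. This contradiction proves the lemma. ∎

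### 7.5 Proof of Theorem 1(b)

We first reach a final configuration in at most $J$ rounds. If the initial configuration is not final, let $x$ be its pending word. Let $H$ be the path spelling $x$ without its last letter, with that letter as the gate at its end. This gadget fits $x$ and is $j^*$-regular. Apply Lemma 15 with $j=j^*$ and $\sigma$ empty. Pending words have length at most $T\le h_{j^*}$, so a violation is impossible. The configuration obtained is therefore final.

Join its two gates by a properly colored path of three edges, and root the resulting completion $\mathcal T$ at $u$. In $M(\mathcal T)$, the adversary can make one agent perform $T$ visits without a meeting. The cost is at least $T$.

*The tree is sparse.* The branch nodes created in a round are those of a 0-regular gadget, the node $e$, and possibly the node $e'$. The last two have $\delta\ge h_0$. A gadget is attached only through its gate, so a node of level $i$ has $\delta\ge h_i$. Thus no branch node has $\delta<h_0$, and $h_0\ge9$. For $r\ge h_0$, the number of branch nodes with $\delta\le r$ is at most
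$$J\Big(2+\sum_{i<j^*:\ h_i\le r}4m_i\log T\Big)\le J\,(2+16\lambda r^\eta\log T)\le Jr^\eta\log^2T\le r^{2\eta}=r^\varepsilon .$$
By Lemma 13, $M(\mathcal T)$ is a finite $\varepsilon$-thin maze.

*The homes are close.* Each round adds $2(h_0+1)$ to the distance from one root to its gate. So $u$ and $v$ are at distance at most $2h_0+2J(h_0+1)+3\le9Jh_0$ in $\mathcal T$. An edge of $\mathcal T$ corresponds to a path of length 10 in the maze. The distance between the homes is therefore at most
$$90Jh_0\le2^{\kappa(\log\log T)^2}$$
for a constant $\kappa$ depending only on $\varepsilon$.

Given a large $D$, take $T=\big\lfloor2^{2^{\sqrt{(\log D)/\kappa}}}\big\rfloor$. The homes are then at distance at most $D$, and the cost is at least $T=2^{2^{\Omega(\sqrt{\log D})}}$. ∎

## 8 Conclusion

Polynomial search does not imply polynomial asynchronous rendezvous. In thin mazes, with at least three possible labels and $l$ polynomial in $D$, the optimal cost is $2^{2^{\Theta(\sqrt{\log D})}}$, and no searchable class is worse. A compass brings the cost down to a polynomial in every maze.

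Our lower bound needs obstacles. The full grid with arbitrary ports is searchable by the derandomization in Lemma 5, since a random walk of polynomial length visits a given node at distance $r$ with probability $r^{-O(1)}$. So Theorem 1(a) applies to it, but we do not know whether polynomial cost is possible there. The lower bound also uses the fact that $D$ is unknown. The cost in thin mazes when $D$ is given and the labels are long remains open.
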